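\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Zarankiewicz bounds for the factorization norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the exponent in several extremal problems about Boolean matrices $M$ with $\gamma_2(M)\le\gamma$.
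\begin{itemize}
\item If $M$ has size $m\times n$ and has no $t\times t$ all-ones submatrix, then it has at most $2^{O(\gamma)}t(m+n)$ one entries. This is sharp up to the constant in the exponent for all $t\ge 2^{\gamma}$, which answers a question of Tomon in this range. The best previous explicit bound that is linear in $t$ was doubly exponential in $\gamma$.
\item A $2^{-O(\gamma)}$ fraction of the one entries of $M$ form a blocky matrix, and $M$ has a constant submatrix on a $2^{-O(\gamma)}$ fraction of its rows and columns. These bounds are also sharp. They improve the bounds $2^{-2^{O(\gamma)}}$ of Goh and Hatami and $2^{-O(\gamma^3)}$ of Balla, Hambardzumyan, and Tomon, respectively.
\end{itemize}
We find the all-ones submatrices by minimizing a combination of entropies and weighted trace norms.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$\gamma_2$-norm}, also called the \emph{max-norm}, of a real matrix $M$ is
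$$\gamma_2(M)=\min_{M=UV}\|U\|_{\row}\|V\|_{\col},$$
where $\|U\|_{\row}$ is the largest Euclidean length of a row of $U$, and $\|V\|_{\col}$ is the largest Euclidean length of a column of $V$. A Boolean matrix of rank $r$ has $\gamma_2$-norm at most $\sqrt r$ \cite{LS}, but matrices of small norm can have arbitrarily large rank, as the identity matrix shows. A series of recent papers \cite{Tomon,BHT,GH,BGHJN} shows that Boolean matrices of bounded $\gamma_2$-norm are nevertheless highly structured. Here we find the correct dependence on the norm in the results that concern all-ones submatrices. Throughout, $\gamma\ge 1$.

\subsection{Zarankiewicz problem}

For an integer $t\ge2$, let $d(\gamma,t)$ be the least $d$ such that every $m\times n$ Boolean matrix with $\gamma_2$-norm at most $\gamma$ and no $t\times t$ all-ones submatrix has at most $d(m+n)$ one entries. Tomon \cite{Tomon} proved that $d(\gamma,t)$ is finite. More precisely, he showed that $d(\gamma,2)=\Theta(\gamma^2)$, that $d(\gamma,t)\le t^{O(\gamma^8)}$, and that $d(\gamma,t)=\Omega(2^\gamma t)$ if $t$ is large with respect to $\gamma$. He asked how $d(\gamma,t)$ depends on its two parameters \cite[Problem 5.1]{Tomon}.

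Balla, Hambardzumyan, and Tomon \cite{BHT} then proved that $d(\gamma,t)=O_\gamma(t)$, using a theorem of Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}. The best explicit form of this bound that we know of is $d(\gamma,t)\le 2^{2^{O(\gamma)}}t$, due to Goh and Hatami \cite{GH}. Even for matrices of density at least $1/2$, the known arguments lose a factor of $2^{O(\gamma^3)}$ \cite{BHT}. Our main result matches the lower bound, up to the constant in the exponent.

\begin{theorem}\label{thm:zara}
There is an absolute constant $C$ with the following property. Let $s,t$ be positive integers, and let $M$ be an $m\times n$ Boolean matrix with $\gamma_2(M)\le\gamma$ and no $s\times t$ all-ones submatrix. Then the number of one entries of $M$ is at most
$$2^{C\gamma}\big((t-1)m+(s-1)n\big).$$
In particular, $d(\gamma,t)\le 2^{C\gamma}t$.
\end{theorem}

For fixed $t$, the dependence on $\gamma$ is polynomial. The bound $\gamma^{O(t^3)}$ can be obtained for $\gamma\geq 2$ by combining the case $t=2$ with a theorem of Du, Gir\~ao, Hunter, McCarty, and Scott \cite{DGHMS}. One of our lemmas gives a better exponent, and it recovers the sharp order for $t=2$.

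\begin{theorem}\label{thm:small}
For every $t\ge2$, we have $d(\gamma,t)\le t(4\gamma^2)^{t-1}$.
\end{theorem}

We also extend the lower bound of \cite{Tomon} to smaller values of $t$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,L_0>0$ such that if $L=\min\{\gamma,\log_2t\}\ge L_0$, then
$$d(\gamma,t)\ge t\cdot\gamma^{cL/\log L}.$$
\end{theorem}

Theorems \ref{thm:zara} and \ref{thm:lower} give
$$d(\gamma,t)=2^{\Theta(\gamma)}t\qquad\text{for all }\gamma\ge L_0\text{ and }t\ge2^\gamma.$$
Theorem \ref{thm:lower} also shows that the exponent of $\gamma$ in Theorem \ref{thm:small} has to grow with $t$. Thus the quadratic bound for $t=2$ does not extend to all fixed $t$.

\subsection{Matrices of bounded max-norm}

We deduce Theorem \ref{thm:zara} from a structural statement: there is always an all-ones submatrix that takes up a $2^{-O(\gamma)}$ share of the ones in each of its rows and columns.

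\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every non-zero Boolean matrix $M$ with $\gamma_2(M)\le\gamma$ has non-empty sets $A$ of rows and $B$ of columns with the following properties.
\begin{enumerate}
\item The submatrix $M[A\times B]$ is all-ones.
\item Each row in $A$ has at most $2^{C\gamma}|B|$ one entries in $M$.
\item Each column in $B$ has at most $2^{C\gamma}|A|$ one entries in $M$.
\end{enumerate}
\end{theorem}

A Boolean matrix is \emph{blocky} if its one entries form a union of rectangles, no two of which share a row or a column. Hambardzumyan, Hatami, and Hatami \cite{HHH} conjectured that a Boolean matrix of bounded $\gamma_2$-norm is a signed sum of boundedly many blocky matrices. This was proved by Beke, Goh, Hatami, Jaffe, and Naylor \cite{BGHJN}, and the best bound on the number of summands is $2^{O(\gamma^4)}$ \cite{Carenini,BGHJN}. We do not use or improve this theorem, in which the summands may cancel. When cancellation is not allowed, Goh and Hatami \cite{GH} proved that a $2^{-2^{O(\gamma)}}$ fraction of the one entries form a blocky matrix. We obtain the optimal fraction.

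\begin{corollary}\label{cor:blocky}
If $M$ is a Boolean matrix with $\gamma_2(M)\le\gamma$, then there is a blocky matrix $M'$, with $M'\le M$ entrywise, that contains at least a $2^{-O(\gamma)}$ fraction of the one entries of $M$.
\end{corollary}

An $m\times n$ blocky matrix with no $t\times t$ all-ones submatrix has at most $t(m+n)$ one entries. Hence, Theorem \ref{thm:lower} shows that the order of the exponent cannot be improved.

\subsection{Communication complexity}

Large constant submatrices are the basic ingredient of communication protocols. Confirming another conjecture from \cite{HHH}, Balla, Hambardzumyan, and Tomon \cite{BHT} found a constant submatrix on a $2^{-O(\gamma^3)}$ fraction of the rows and columns of every Boolean matrix with normalized trace norm at most $\gamma$. They also showed that the fraction cannot exceed $2^{-\gamma+3}$, even under the stronger assumption $\gamma_2(M)\le\gamma$. We close this gap.

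\begin{corollary}\label{cor:rectangle}
Let $M$ be an $m\times n$ Boolean matrix.
\begin{enumerate}
\item If $\gamma_2(M)\le\gamma$ and $M$ has $pmn>0$ one entries, then $M$ has an all-ones submatrix with at least $2^{-O(\gamma)}pm$ rows and at least $2^{-O(\gamma)}pn$ columns.
\item If $\gamma_2(M)\le\gamma$, or more generally if the trace norm of $M$ is at most $\gamma\sqrt{mn}$, then $M$ has a constant submatrix with at least $2^{-O(\gamma)}m$ rows and at least $2^{-O(\gamma)}n$ columns.
\end{enumerate}
\end{corollary}

For matrices of rank $r$, this gives a constant submatrix of density $2^{-O(\sqrt r)}$. So Corollary \ref{cor:rectangle} contains the bound of Sudakov and Tomon \cite{ST} for the log-rank conjecture, with a different proof. It is also a matrix analogue of a theorem of Tsang, Wong, Xie, and Zhang \cite{TWXZ}, by which a Boolean function on $\mathbb F_2^n$ of Fourier $\ell_1$-norm $\gamma$ is constant on an affine subspace of codimension $O(\gamma)$.

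\subsection*{Paper organization}
Section \ref{sect:prelim} collects notation and standard facts. Section \ref{sect:dense} contains the main argument, which finds large all-ones submatrices in dense matrices. In Section \ref{sect:sparse}, we reduce the general case to the dense one, and prove Theorems \ref{thm:zara}, \ref{thm:small}, \ref{thm:main} and the two corollaries. Theorem \ref{thm:lower} is proved in Section \ref{sect:lower}.

\section{Preliminaries}\label{sect:prelim}

Rows and columns are indexed by disjoint finite sets $X$ and $Y$. We write $J$ for the all-ones matrix, and $|M|$ for the number of one entries of a Boolean matrix $M$. Logarithms are natural unless a base is shown.

\subsection{Linear algebra notation}

The singular values of a matrix $N$ are $\sigma_1(N)\ge\sigma_2(N)\ge\cdots$, and $\|N\|_q=(\sum_i\sigma_i(N)^q)^{1/q}$ is its Schatten $q$-norm. In particular, $\|N\|_1$ is the trace norm. We use H\"older's inequality for Schatten norms, and the following consequence of the inequalities of Weyl and Horn \cite[Section 3.3]{HJ}. If $UV$ is a square matrix with eigenvalues $\lambda_i$, then
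\begin{equation}\label{equ:weyl}
\sum_i|\lambda_i|^q\le\sum_i\sigma_i(U)^q\sigma_i(V)^q\qquad\text{for every }q>0.
\end{equation}

\subsection{The max-norm}

The following properties are standard, see \cite{LSS}.
\begin{enumerate}
\item Deleting or repeating rows and columns does not increase the $\gamma_2$-norm.
\item $\gamma_2(J-N)\le\gamma_2(N)+1$ and $\gamma_2(N\otimes N')\le\gamma_2(N)\gamma_2(N')$.
\item For non-negative weights $a$ on $X$ and $b$ on $Y$, of total mass $a(X)$ and $b(Y)$,
\begin{equation}\label{equ:tracebound}
\|\diag(a)^{1/2}N\diag(b)^{1/2}\|_1\le\gamma_2(N)\sqrt{a(X)b(Y)}.
\end{equation}
\end{enumerate}

\begin{definition}[Weighted trace norm]
For probability distributions $\mu$ on $X$ and $\nu$ on $Y$, let
$$\tau_N(\mu,\nu)=\|\diag(\mu)^{1/2}N\diag(\nu)^{1/2}\|_1.$$
\end{definition}

By (\ref{equ:tracebound}), we have $\tau_N(\mu,\nu)\le\gamma_2(N)$. A singular value decomposition of the weighted matrix gives
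\begin{equation}\label{equ:svd}
N(x,y)=\sum_{i=1}^r\sigma_if_i(x)g_i(y)\qquad\text{for }x\in\supp\mu,\ y\in\supp\nu.
\end{equation}
Here $\sigma_1\ge\dots\ge\sigma_r>0$, the $f_i$ are orthonormal in $L^2(\mu)$, and the $g_i$ are orthonormal in $L^2(\nu)$. Moreover, $\sum_i\sigma_i=\tau_N(\mu,\nu)$ and $\sum_i\sigma_i^2=\E_{\mu\otimes\nu}N^2$. We write $L^2_0(\mu)$ for the subspace of functions with mean zero, and $\|\cdot\|$ for the $L^2$-norm with respect to the relevant distribution.

\subsection{Entropy}

The relative entropy of two distributions is $\KL(\pi\|\omega)=\sum_z\pi(z)\log(\pi(z)/\omega(z))$. By Jensen's inequality,
\begin{equation}\label{equ:support}
\KL(\pi\|\omega)\ge\log\frac1{\omega(\supp\pi)}\ge0.
\end{equation}
If $\pi$ is a distribution on $X\times Y$ with marginals $\pi_X$ and $\pi_Y$, its mutual information is $I(\pi)=\KL(\pi\|\pi_X\otimes\pi_Y)$. For any product distribution $\alpha\otimes\beta$ whose support contains that of $\pi$,
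\begin{equation}\label{equ:chain}
\KL(\pi\|\alpha\otimes\beta)=I(\pi)+\KL(\pi_X\|\alpha)+\KL(\pi_Y\|\beta).
\end{equation}
Finally, if $\phi\in L_0^2(\pi)$ and $\pi_\eps=(1+\eps\phi)\pi$, then Taylor expansion at $\eps=0$ gives
\begin{equation}\label{equ:second}
\KL(\pi_\eps\|\omega)+\KL(\pi_{-\eps}\|\omega)-2\KL(\pi\|\omega)=\eps^2\|\phi\|^2+O(\eps^4).
\end{equation}
Constants in the error terms of such expansions may depend on everything except $\eps$.

\begin{lemma}\label{lemma:condition}
Let $M$ be a Boolean matrix with $q=\E_{\mu\otimes\nu}M>0$, and let $\pi$ be the distribution $\mu\otimes\nu$ conditioned on $M(x,y)=1$. Then $I(\pi)\le\log(1/q)$, and for every distribution $\omega$ of full support,
$$\KL(\pi\|\omega)\le\log\frac1q+\frac{\KL(\mu\otimes\nu\|\omega)+1}{q}.$$
\end{lemma}

\begin{proof}
By (\ref{equ:chain}), we have $I(\pi)\le\KL(\pi\|\mu\otimes\nu)=\log(1/q)$. With $h=(\mu\otimes\nu)/\omega$,
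$$\KL(\pi\|\omega)=\log\frac1q+\frac1q\E_\omega[Mh\log h].$$
As $h\log h\ge-1$, the last expectation is at most $\E_\omega[h\log h]+1=\KL(\mu\otimes\nu\|\omega)+1$.
\end{proof}

\section{Dense matrices}\label{sect:dense}

The goal of this section is the following theorem. We have not tried to optimize the constants.

\begin{theorem}\label{thm:dense}
Let $M$ be a Boolean matrix with $\gamma_2(M)\le\gamma$. Let $\alpha$ and $\beta$ be distributions of full support on $X$ and $Y$, and suppose that $p=\E_{\alpha\otimes\beta}M>0$. Then $M$ has an all-ones submatrix $M[A\times B]$ with
$$\alpha(A)\beta(B)\ge p^{432}e^{-45000\gamma}.$$
\end{theorem}

The idea is to choose a distribution on the one entries that minimizes a sum of entropy terms and weighted trace norms. The weighted trace norm is concave in the weights. We show that if the density of a Boolean matrix is small but positive, then this concavity is stronger than an absolute constant in some direction. At a minimizer this is impossible, since the entropy terms are not convex enough to compensate. A mutual information term forces the density of zeros to be small, so this density has to vanish.

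We first compute the concavity. With the notation of (\ref{equ:svd}), for $\xi\in L^2_0(\mu)$ and $\eta\in L_0^2(\nu)$ let
$$Q_N(\xi,\eta)=\sum_{j,k=1}^r\frac{\sigma_j\sigma_k}{\sigma_j+\sigma_k}\big(\E_\mu[\xi f_jf_k]-\E_\nu[\eta g_jg_k]\big)^2.$$
The next lemma is a form of the familiar second order expansion of the fidelity of two density matrices, known as the Bures metric \cite{Hubner}. We prove the inequality that we need.

\begin{lemma}\label{lemma:concave}
Let $\mu_\eps=(1+\eps\xi)\mu$ and $\nu_\eps=(1+\eps\eta)\nu$. Then, as $\eps\to0$,
$$\tau_N(\mu_\eps,\nu_\eps)+\tau_N(\mu_{-\eps},\nu_{-\eps})-2\tau_N(\mu,\nu)\le-\frac{\eps^2}2Q_N(\xi,\eta)+O(|\eps|^3).$$
\end{lemma}

\begin{proof}
If $r=0$, then all terms vanish. Otherwise, let $u_x=(\sqrt{\sigma_i}f_i(x))_{i\le r}$ and $v_y=(\sqrt{\sigma_i}g_i(y))_{i\le r}$, and put $\Sigma=\diag(\sigma_1,\dots,\sigma_r)$. Then $\E_\mu[uu^T]=\E_\nu[vv^T]=\Sigma$. Define the symmetric matrices $F=\E_\mu[\xi uu^T]$ and $G=\E_\nu[\eta vv^T]$.

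For every symmetric $r\times r$ matrix $S$, we have $N(x,y)=\langle e^{\eps S/2}u_x,e^{-\eps S/2}v_y\rangle$ on $\supp\mu\times\supp\nu$. Applying $\|UV\|_1\le\frac12(\|U\|_2^2+\|V\|_2^2)$ to this factorization, we get
\begin{align*}
\tau_N(\mu_\eps,\nu_\eps)&\le\frac12\tr\big((\Sigma+\eps F)e^{\eps S}\big)+\frac12\tr\big((\Sigma+\eps G)e^{-\eps S}\big)\\
&=\tr\Sigma+\frac\eps2\tr(F+G)+\frac{\eps^2}2\Big(\tr((F-G)S)+\tr(\Sigma S^2)\Big)+O(|\eps|^3).
\end{align*}
Choose $S_{jk}=-(F-G)_{jk}/(\sigma_j+\sigma_k)$. Then $\tr((F-G)S)=-Q_N(\xi,\eta)$, while
$$\tr(\Sigma S^2)=\frac12\sum_{j,k}(\sigma_j+\sigma_k)S_{jk}^2=\frac12Q_N(\xi,\eta).$$
Adding the resulting inequalities for $\eps$ and $-\eps$ proves the lemma.
\end{proof}

The following lemma is the heart of the proof. Its constants do not depend on the $\gamma_2$-norm. The proof compares the second and third moments of the entries, which are equal for a Boolean matrix. Entrywise identities of this kind were used in a spectral setting by Jin, Milojevi\'c, Tomon, and Zhang \cite{JMTZ}. The idea of bounding third moments through quadratic forms comes from work on stochastic localization \cite{Eldan,LV}.

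\begin{lemma}\label{lemma:gap}
Let $N$ be a Boolean matrix, and let $q=\E_{\mu\otimes\nu}N$. Suppose that
$$Q_N(\xi,0)\le\frac{\|\xi\|^2}{25}\quad\text{and}\quad Q_N(0,\eta)\le\frac{\|\eta\|^2}{25}$$
for all $\xi\in L_0^2(\mu)$ and $\eta\in L_0^2(\nu)$. Then $q=0$ or $q\ge1/144$.
\end{lemma}

\begin{proof}
Assume that $q>0$. Since $N$ is Boolean, $\sum_i\sigma_i^2=q$, and so $\sigma_1\le\sqrt q$. Let $F_{ijk}=\E_\mu[f_if_jf_k]$ and $G_{ijk}=\E_\nu[g_ig_jg_k]$, and set
$$S_F=\sum_{i,j,k}\sigma_i\sigma_j\sigma_kF_{ijk}^2,\qquad S_G=\sum_{i,j,k}\sigma_i\sigma_j\sigma_kG_{ijk}^2.$$
By (\ref{equ:svd}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{equ:third}
q=\E_{\mu\otimes\nu}N^3=\sum_{i,j,k}\sigma_i\sigma_j\sigma_kF_{ijk}G_{ijk}\le\sqrt{S_FS_G}.
\end{equation}

We now bound $S_F$. Let $m_i=\E_\mu f_i$ and $\xi_i=f_i-m_i$. Then $\xi_i\in L_0^2(\mu)$ and $\|\xi_i\|\le1$, and Bessel's inequality gives $\sum_im_i^2\le1$. By orthonormality,
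$$F_{ijk}=\E_\mu[\xi_if_jf_k]+m_i\delta_{jk}.$$
The terms of $S_F$ are non-negative and symmetric in $i,j,k$. At the cost of a factor 3, we may therefore assume that $i$ is the smallest index. This gives
\begin{align*}
S_F&\le3\sum_i\sigma_i\sum_{j,k\ge i}\sigma_j\sigma_kF_{ijk}^2\\
&\le6\sum_i\sigma_i\sum_{j,k\ge i}\sigma_j\sigma_k\big(\E_\mu[\xi_if_jf_k]\big)^2+6\sum_i\sigma_im_i^2\sum_{j\ge i}\sigma_j^2.
\end{align*}
If $j,k\ge i$, then $1\le2\sigma_i/(\sigma_j+\sigma_k)$. Hence,
$$S_F\le12\sum_i\sigma_i^2Q_N(\xi_i,0)+6\sigma_1q\le\Big(\frac12+6\sqrt q\Big)q.$$
The same bound holds for $S_G$. Substituting into (\ref{equ:third}), we get $1\le\frac12+6\sqrt q$, that is, $q\ge1/144$.
\end{proof}

For the rest of this section, let $M,\alpha,\beta$ be as in Theorem \ref{thm:dense}, and put $\omega=\alpha\otimes\beta$. For $\lambda\ge2$ and a distribution $\pi$ supported on the one entries of $M$, define
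$$\Phi_\lambda(\pi)=\KL(\pi\|\omega)+\lambda I(\pi)+100\big(\tau_M(\pi_X,\pi_Y)+\tau_{J-M}(\pi_X,\pi_Y)\big).$$
All terms are non-negative, and the last one is at most $100(2\gamma+1)\le300\gamma$. The function $\Phi_\lambda$ is continuous on a compact simplex, so it has a minimizer. In the next proof, the role of $I(\pi)$ is to control the maximal correlation of $\pi$. The link between maximal correlation and the convexity of entropy differences is classical, see \cite{AG}.

\begin{lemma}\label{lemma:minimizer}
Let $\pi$ be a minimizer of $\Phi_\lambda$, let $\mu$ and $\nu$ be its marginals, and let $q=\E_{\mu\otimes\nu}M$. Then $q\ge1/144$. Moreover, if $\lambda>144\gamma$, then $q=1$.
\end{lemma}

\begin{proof}
Let $\phi\in L_0^2(\pi)$, and put $\xi(x)=\E_\pi[\phi\mid x]$ and $\eta(y)=\E_\pi[\phi\mid y]$. For small $|\eps|$, the distribution $\pi_\eps=(1+\eps\phi)\pi$ is supported on one entries, and its marginals are $(1+\eps\xi)\mu$ and $(1+\eps\eta)\nu$. By minimality,
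$$\Phi_\lambda(\pi_\eps)+\Phi_\lambda(\pi_{-\eps})-2\Phi_\lambda(\pi)\ge0.$$
Express $I$ using (\ref{equ:chain}), apply (\ref{equ:second}) and Lemma \ref{lemma:concave}, divide by $\eps^2$, and let $\eps\to0$. We obtain
\begin{equation}\label{equ:optimal}
(\lambda+1)\|\phi\|^2-\lambda\big(\|\xi\|^2+\|\eta\|^2\big)\ge50\big(Q_M(\xi,\eta)+Q_{J-M}(\xi,\eta)\big)\ge0.
\end{equation}
We use this inequality with two choices of $\phi$.

Define $P:L_0^2(\mu)\to L_0^2(\nu)$ by $(Pf)(y)=\E_\pi[f(x)\mid y]$. Its adjoint is $(P^*g)(x)=\E_\pi[g(y)\mid x]$. Let $\rho$ be the operator norm of $P$, which is 0 if one of the two spaces is trivial. We claim that
\begin{equation}\label{equ:rho}
\rho\le1/\lambda.
\end{equation}
If $\rho>0$, take unit vectors $f\in L_0^2(\mu)$ and $g\in L_0^2(\nu)$ with $Pf=\rho g$ and $P^*g=\rho f$, and let $\phi(x,y)=f(x)+g(y)$. Then $\|\phi\|^2=2(1+\rho)$, $\xi=(1+\rho)f$, and $\eta=(1+\rho)g$. So (\ref{equ:optimal}) gives $\lambda+1\ge\lambda(1+\rho)$, which is (\ref{equ:rho}).

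Next, we perturb only one marginal. Given any $\xi\in L_0^2(\mu)$, let $f=(\mathrm{Id}-P^*P)^{-1}\xi$ and $\phi(x,y)=f(x)-(Pf)(y)$. Then $\E_\pi[\phi\mid x]=\xi$ and $\E_\pi[\phi\mid y]=0$. Furthermore,
$$\|\phi\|^2=\E_\pi[\phi f]=\E_\mu[\xi f]\le\frac{\|\xi\|^2}{1-\lambda^{-2}}.$$
The left-hand side of (\ref{equ:optimal}) is therefore at most
$$\Big(\frac{\lambda+1}{1-\lambda^{-2}}-\lambda\Big)\|\xi\|^2=\frac\lambda{\lambda-1}\|\xi\|^2\le2\|\xi\|^2.$$
Thus $Q_M(\xi,0)$ and $Q_{J-M}(\xi,0)$ are at most $\|\xi\|^2/25$. Exchanging the roles of rows and columns gives the corresponding bounds for $\eta$, so Lemma \ref{lemma:gap} applies to both $M$ and $J-M$. We have $q>0$, because $\supp\pi\subset\supp\mu\times\supp\nu$. Hence $q\ge1/144$. Also, either $q=1$ or $1-q\ge1/144$.

Finally, expand $M$ as in (\ref{equ:svd}). Since $\E_\pi M=1$, we get from (\ref{equ:rho}) that
$$1-q=\sum_i\sigma_i\big(\E_\pi[f_ig_i]-\E_\mu f_i\cdot\E_\nu g_i\big)\le\rho\sum_i\sigma_i\le\frac\gamma\lambda.$$
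If $\lambda>144\gamma$, then the only remaining possibility is $q=1$.
\end{proof}

We could now finish by taking $\lambda=145\gamma$, but this would lose a factor $p^{O(\gamma)}$. To avoid this loss, we first use $\lambda=2$ to reach constant density.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\pi_0$ be $\omega$ conditioned on the one entries. Then $I(\pi_0)\le\KL(\pi_0\|\omega)=\log(1/p)$, so
$$\Phi_2(\pi_0)\le H:=3\log(1/p)+300\gamma.$$
Let $\pi_1$ be a minimizer of $\Phi_2$, with marginals $\mu$ and $\nu$. By (\ref{equ:chain}), we have $\KL(\mu\otimes\nu\|\omega)\le\KL(\pi_1\|\omega)\le H$. By Lemma \ref{lemma:minimizer}, we have $\E_{\mu\otimes\nu}M\ge1/144$.

Let $\pi_2$ be $\mu\otimes\nu$ conditioned on the one entries. As $\log144<5$, Lemma \ref{lemma:condition} gives $I(\pi_2)\le5$ and $\KL(\pi_2\|\omega)\le5+144(H+1)$. Therefore, for $\lambda=145\gamma$,
$$\Phi_\lambda(\pi_2)\le5+144(H+1)+5\lambda+300\gamma\le432\log(1/p)+45000\gamma.$$
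Let $\pi_3$ be a minimizer of $\Phi_\lambda$, and let $A$ and $B$ be the supports of its marginals. By Lemma \ref{lemma:minimizer}, the submatrix $M[A\times B]$ is all-ones. By (\ref{equ:support}),
$$\log\frac1{\alpha(A)\beta(B)}\le\KL(\pi_3\|\omega)\le\Phi_\lambda(\pi_3)\le\Phi_\lambda(\pi_2),$$
and the theorem follows.
\end{proof}

\section{Sparse matrices}\label{sect:sparse}

In this section, we find a piece of an arbitrary matrix to which Theorem \ref{thm:dense} can be applied efficiently. As in \cite{Tomon}, we count four cycles and pass to neighbourhoods. The count in \cite{CHHNPS,Tomon} comes from H\"older's inequality for Schatten norms, and the regularization of degrees that accompanies it in \cite{Tomon} costs a factor of $\log(m+n)$. We avoid this factor by weighting the cycles.

In the next two lemmas, $M$ is a Boolean matrix with $\gamma_2(M)\le\gamma$ and with no zero row or column. Let $d_z$ be the number of one entries in the row or column $z$. As in \cite{Tomon}, a \emph{square} is a tuple $(x,x',y,y')\in X^2\times Y^2$ such that
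$$M(x,y)=M(x,y')=M(x',y)=M(x',y')=1.$$
We allow $x=x'$ and $y=y'$. The set of squares is invariant under exchanging $x$ with $x'$, and also under exchanging $y$ with $y'$. We write $\sum_\square$ for a sum over all squares.

\begin{lemma}\label{lemma:squares}
We have
$$\sum_\square\frac1{\sqrt{d_xd_{x'}d_yd_{y'}}}\ge\frac{|M|}{\gamma^2}.$$
\end{lemma}

\begin{proof}
Let $D_X$ and $D_Y$ be the diagonal matrices of the row and column degrees, and put $M_\theta=D_X^\theta MD_Y^\theta$. The sum in the lemma equals $\|M_{-1/4}\|_4^4$. We have $\|M\|_2^2=|M|$, and (\ref{equ:tracebound}) gives $\|M_{1/2}\|_1\le\gamma|M|$.

The matrix
$$M_{1/4}M_{1/4}^T=D_X^{-1/4}(M_{1/2}M^T)D_X^{1/4}$$
is similar to $M_{1/2}M^T$. So the eigenvalues of $M_{1/2}M^T$ are the squared singular values of $M_{1/4}$, padded with zeros if necessary. By (\ref{equ:weyl}) with $q=2/3$, followed by H\"older's inequality,
$$\|M_{1/4}\|_{4/3}^{4/3}\le\sum_i\sigma_i(M_{1/2})^{2/3}\sigma_i(M)^{2/3}\le\|M_{1/2}\|_1^{2/3}\|M\|_2^{2/3}\le\gamma^{2/3}|M|.$$
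Consequently,
$$|M|=\tr(M_{1/4}M_{-1/4}^T)\le\|M_{1/4}\|_{4/3}\|M_{-1/4}\|_4\le\gamma^{1/2}|M|^{3/4}\|M_{-1/4}\|_4.$$
Taking fourth powers proves the lemma.
\end{proof}

For a set $Z$ of rows or of columns, let $w(Z)=\sum_{z\in Z}1/d_z$.

\begin{lemma}\label{lemma:patch}
There exist $X_0\subset X$ and $Y_0\subset Y$ such that
$$\frac1{16\gamma^4}\le\sum_{x\in X_0,\,y\in Y_0}\frac{M(x,y)}{d_xd_y}\le w(X_0)w(Y_0)\le1.$$
\end{lemma}

\begin{proof}
For a square $(x,x',y,y')$, put
$$h_+=\max\{d_x,d_{x'}\}\max\{d_y,d_{y'}\},\qquad h_-=\min\{d_x,d_{x'}\}\min\{d_y,d_{y'}\}.$$
Each one entry $(x',y')$ extends to at most $d_{x'}d_{y'}$ squares $(x,x',y,y')$. By symmetry,
$$\sum_\square\frac1{h_-}\le4\sum_\square\frac1{d_{x'}d_{y'}}\le4|M|.$$
Lemma \ref{lemma:squares} says that $\sum_\square(h_+h_-)^{-1/2}\ge|M|/\gamma^2$. So the Cauchy--Schwarz inequality gives $\sum_\square1/h_+\ge|M|/(4\gamma^4)$. Using symmetry again, the sum of $1/(d_xd_y)$ over the squares with $d_x\ge d_{x'}$ and $d_y\ge d_{y'}$ is at least $|M|/(16\gamma^4)$.

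Fix a one entry $(x',y')$ that contributes at least $1/(16\gamma^4)$ to this sum, and let
$$X_0=\{x:M(x,y')=1,\ d_x\ge d_{x'}\},\qquad Y_0=\{y:M(x',y)=1,\ d_y\ge d_{y'}\}.$$
The first inequality holds by the choice of $(x',y')$, and the second holds as $M\le J$. The third follows from $w(X_0)\le d_{y'}/d_{x'}$ and $w(Y_0)\le d_{x'}/d_{y'}$.
\end{proof}

We can now prove the structural theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Delete the zero rows and columns of $M$, and take $X_0$ and $Y_0$ from Lemma \ref{lemma:patch}. Let $\alpha$ and $\beta$ be the distributions on $X_0$ and $Y_0$ proportional to $1/d_x$ and $1/d_y$. Then $\E_{\alpha\otimes\beta}M\ge1/(16\gamma^4)$. Applying Theorem \ref{thm:dense} to $M[X_0\times Y_0]$, we find an all-ones submatrix $M[A_0\times B_0]$ with
$$w(A_0)w(B_0)=\alpha(A_0)\beta(B_0)w(X_0)w(Y_0)\ge(16\gamma^4)^{-433}e^{-45000\gamma}=:\delta.$$
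Note that $\delta=2^{-O(\gamma)}$. We can rewrite the last inequality as
$$\Big(\frac1{|A_0|}\sum_{x\in A_0}\frac{|B_0|}{d_x}\Big)\Big(\frac1{|B_0|}\sum_{y\in B_0}\frac{|A_0|}{d_y}\Big)\ge\delta.$$
Since $M[A_0\times B_0]$ is all-ones, all the ratios $|B_0|/d_x$ and $|A_0|/d_y$ that appear here are at most 1. So both averages are at least $\delta$. It follows that the sets
$$A=\{x\in A_0:|B_0|/d_x\ge\delta/2\},\qquad B=\{y\in B_0:|A_0|/d_y\ge\delta/2\}$$
satisfy $|A|\ge\delta|A_0|/2$ and $|B|\ge\delta|B_0|/2$. For $x\in A$, we have $d_x\le2|B_0|/\delta\le4|B|/\delta^2$. Similarly, $d_y\le4|A|/\delta^2$ for $y\in B$.
\end{proof}

In the next three proofs, $K=2^{C\gamma}$, where $C$ is the constant of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:zara}]
If $M$ is non-zero, take $A$ and $B$ from Theorem \ref{thm:main}. Either $|B|\le t-1$ or $|A|\le s-1$. In the first case, some row has at most $K(t-1)$ one entries. In the second case, some column has at most $K(s-1)$ one entries. Delete this row or column. The remaining matrix still satisfies the hypotheses, so we can repeat until no one entries are left. This shows that $|M|\le K(t-1)m+K(s-1)n$.
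\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blocky}]
We select blocks greedily, as in \cite{GH}. Take $A$ and $B$ from Theorem \ref{thm:main}, declare $A\times B$ a block of $M'$, and delete the rows in $A$ and the columns in $B$. This removes at most $2K|A||B|$ one entries. Repeat on the remaining matrix until it has no one entries. The blocks share no rows or columns, and their total size is at least $|M|/(2K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rectangle}]
For the first part, let $s=\lceil pm/(2K)\rceil$ and $t=\lceil pn/(2K)\rceil$. Then $K((t-1)m+(s-1)n)<pmn$, so $M$ has an $s\times t$ all-ones submatrix by Theorem \ref{thm:zara}.

For the second part, we use the reduction of \cite{BHT}. Let $\mu$ and $\nu$ be uniform, so that $\tau_M(\mu,\nu)\le\gamma$. By (\ref{equ:svd}), we can write $M(x,y)=\langle u_x,v_y\rangle$, where the averages of $\|u_x\|_2^2$ and of $\|v_y\|_2^2$ are at most $\gamma$. By Markov's inequality, some submatrix $N$ with at least $m/2$ rows and $n/2$ columns has $\gamma_2(N)\le2\gamma$. One of $N$ and $J-N$ has density at least $1/2$, and both have norm at most $3\gamma$. Apply the first part to this matrix.
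\end{proof}

Finally, we treat small values of $t$. We use the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}: an $n\times n$ Boolean matrix with no $k\times k$ all-ones submatrix has at most $(k-1)^{1/k}n^{2-1/k}+(k-1)n$ one entries.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $M$ have norm at most $\gamma$ and no $t\times t$ all-ones submatrix, and let $d$ be the smallest number of one entries in a row or column. It suffices to show that $d\le t(4\gamma^2)^{t-1}$, as we can then delete rows and columns one at a time. We may assume that $d\ge4\gamma^2$ and $d\ge t$.

By the inequality of arithmetic and geometric means, symmetry, and Lemma \ref{lemma:squares},
$$\sum_\square\frac1{d_{x'}d_{y'}}=\frac12\sum_\square\Big(\frac1{d_xd_y}+\frac1{d_{x'}d_{y'}}\Big)\ge\frac{|M|}{\gamma^2}.$$
So there is a one entry $(x',y')$ for which the submatrix on $\{x:M(x,y')=1\}\times\{y:M(x',y)=1\}$ has density at least $\gamma^{-2}$. Remove the row $x'$ and the column $y'$ from this submatrix. The result has density at least $\gamma^{-2}-2/d\ge1/(2\gamma^2)$, and it has no $k\times k$ all-ones submatrix for $k=t-1$. By averaging, it has a $(d-1)\times(d-1)$ submatrix of density at least $1/(2\gamma^2)$. As $k\le d-1$, the K\H{o}v\'ari--S\'os--Tur\'an theorem gives
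$$\frac1{2\gamma^2}\le2\Big(\frac k{d-1}\Big)^{1/k}.$$
Thus $d\le1+k(4\gamma^2)^k\le t(4\gamma^2)^{t-1}$.
\end{proof}

\section{Lower bounds}\label{sect:lower}

We start from a variant of the construction in \cite[Lemma 5.2]{Tomon}, keeping track of its size. We then take a random submatrix of one of its Kronecker powers. In this section, $\ell$ is a sufficiently large integer, and
$$q=2^\ell,\qquad R=2^{\lfloor\ell/3\rfloor},\qquad n_0=Rq.$$

\begin{lemma}\label{lemma:base}
There is an $n_0\times n_0$ Boolean matrix $M_0$ with $\gamma_2(M_0)\le\ell+1$ and $|M_0|\ge n_0^2/2$ that has no $q\times q$ all-ones submatrix.
\end{lemma}

\begin{proof}
Label $2n_0$ rows and $2n_0$ columns with independent uniformly random words in $[q]^\ell$. Let $W(x,y)$ be the number of coordinates in which the labels of $x$ and $y$ agree. Encoding each word by a zero-one vector of length $q\ell$ with $\ell$ ones shows that $\gamma_2(W)\le\ell$.

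As $\ell\to\infty$, the expected number of non-zero entries of $W$ is at most $4n_0^2\ell/q=o(n_0^2)$. The expected number of entries larger than 1 is at most $2n_0^2\ell^2/q^2=o(n_0)$.

Now fix $q$ rows and $q$ columns. If $W$ vanishes on this submatrix, then for each coordinate there is a set $S\subset[q]$ that contains the symbols of all these rows and of none of these columns. For a fixed coordinate and a fixed $S$, this has probability $(|S|/q)^q(1-|S|/q)^q\le4^{-q}$. So the submatrix vanishes with probability at most $(2^q4^{-q})^\ell$. The expected number of $q\times q$ all-zeros submatrices is then at most
$$\binom{2n_0}q^22^{-\ell q}\le(4e^2R^22^{-\ell})^q=o(1).$$

Thus we can choose the labels so that $W$ has at most $n_0^2/2$ non-zero entries, at most $n_0$ entries larger than 1, and no $q\times q$ all-zeros submatrix. Let $W_0$ be an $n_0\times n_0$ submatrix avoiding the rows with an entry larger than 1, and set $M_0=J-W_0$.
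\end{proof}

\begin{lemma}\label{lemma:power}
For all integers $k\ge1$ and $t\ge2^{\ell+2}$, we have $d((\ell+1)^k,t)\ge2^{\ell k/20}t$.
\end{lemma}

\begin{proof}
Sample $t$ rows and $t$ columns of $M_0$ uniformly and independently, with repetition. If the resulting matrix is all-ones, then the rows or the columns take fewer than $q$ distinct values. As $t\ge4q$, this has probability at most
$$2\binom{n_0}qR^{-t}\le2(eR)^qR^{-t}\le R^{-t/2}.$$
For the Kronecker power $M_0^{\otimes k}$, the corresponding probability is at most $R^{-kt/2}$. This power has density at least $2^{-k}$ and norm at most $(\ell+1)^k$.

Let $n=\lfloor R^{k/5}t\rfloor$, and form $M$ by sampling $n$ rows and $n$ columns of $M_0^{\otimes k}$ in the same way. Then $\gamma_2(M)\le(\ell+1)^k$. If $Z$ is the number of $t\times t$ all-ones submatrices of $M$, then
$$\E Z\le(en/t)^{2t}R^{-kt/2}\le(e^2R^{-k/10})^t\le2^{-k-1}.$$
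Hence, for some outcome, $|M|/n^2-Z\ge2^{-k-1}$. This forces $Z=0$, and
$$\frac{|M|}{2n}\ge2^{-k-2}n\ge2^{-k-3}R^{k/5}t\ge2^{\ell k/20}t.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\ell=\lfloor L\rfloor-2$ and $k=\lfloor\log\gamma/\log L\rfloor\ge1$. Then $2^{\ell+2}\le t$ and $(\ell+1)^k\le\gamma$. Also, $\ell k\ge L\log\gamma/(4\log L)$ if $L_0$ is large enough. Now apply Lemma \ref{lemma:power}.
\end{proof}

\section{Concluding remarks}

Our results determine $\log(d(\gamma,t)/t)$ up to a constant factor when $\gamma$ is large and $t\ge2^{\Omega(\gamma)}$. For smaller $t$, there is a gap between Theorem \ref{thm:lower} and our two upper bounds.

\begin{problem}
Is it true that $d(\gamma,t)\le\exp\big((\log(\gamma t))^{O(1)}\big)$?
\end{problem}

This is likely to be difficult, as a positive answer would imply the log-rank conjecture. We sketch the reason. Let $M$ have rank $r$ and density at least $1/2$, and suppose that each all-ones submatrix uses at most a $\delta$ fraction of the rows or at most a $\delta$ fraction of the columns. There are at most $2^r$ distinct columns, and a maximal all-ones submatrix is determined by at most $r$ of them. So there are only $2^{O(r^2)}$ such submatrices. By the union bound, for a suitable $t=O(r^2)$, a random sample of $\lfloor t/(6\delta)\rfloor$ rows and columns is likely to have no $t\times t$ all-ones submatrix. Hence $1/\delta=O(d(\sqrt r,t))$. A quasipolynomial bound on $1/\delta$ implies the log-rank conjecture by \cite{NW}.

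It also remains open to find the best base of the exponential in Theorem \ref{thm:zara}. The construction in \cite{Tomon} shows that it is at least 2.

\end{document}
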